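# Sutherland–Römer Models and Yangian Symmetry for All Simple Lie Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Yangian symmetry of the spin Sutherland–Römer model is extended from $gl_n$ to every simple Lie algebra, and to particles with different spins and masses. For the standard form of the level-one generator, the symmetry is equivalent to one quadratic relation on each spin. We find all its finite-dimensional solutions. Outside type A the inverse masses are one half of Vogel's parameters. The models include mixtures of $so_n$ vectors and spinors, and models for the five exceptional algebras, with infinite-dimensional spins for $E_8$. For all of them we construct commuting Yangian-invariant Hamiltonians of every order.

## I. Introduction

The Calogero–Sutherland model [1] remains integrable when the particles carry $gl_n$ spins. This can be seen from the exchange operators of Polychronakos [2] or from the Yangian symmetry found in [3]. Ge and Wang [4] applied both methods to the two-component model of Sutherland and Römer [5]. In suitable units their Hamiltonian is

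$$H_{GW}=-\frac12\sum_i\partial_i^2+\sum_{i<j}l(l-P_{ij})\,v_{ij},\qquad v_{ij}=\frac{P^+_{ij}}{4\sinh^2(x_{ij}/2)}-\frac{P^-_{ij}}{4\cosh^2(x_{ij}/2)}.\tag{1.1}$$

Here $x_{ij}=x_i-x_j$, $P_{ij}$ exchanges spins, and $P^\pm_{ij}=(1\pm\sigma_i\sigma_j)/2$ with charges $\sigma_i=\pm1$. With $z_i=\sigma_ie^{x_i}$ one has $v_{ij}=z_iz_j/(z_i-z_j)^2$.

Their construction needs identical particles and a spin interaction that is a permutation. The closest work beyond $gl_n$ is that of Crampé [6], who found Yangian symmetry for the vector representations of $so_n$ and $sp_{2n}$ at one value of the coupling; see also [7] for $osp$. In type A, symmetric tensor spins are treated in [8], and integrable systems with unequal masses appear in [9]. The coproduct of the deformed double current algebra of $gl_n$ [10] gives a general way to combine type A particles. Such algebras are also defined for other Lie algebras [11]. We know of no earlier many-body models of this kind with the Yangian of an exceptional algebra, and of no classification.

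Let $\mathfrak g$ be a complex simple Lie algebra of dimension $d$, with dual Coxeter number $h$ and highest root $\theta$. Normalize the invariant form by $(\theta,\theta)=2$. Let $t_a$ be an orthonormal basis, with repeated basis indices summed. Put

$$\Omega=t_a\otimes t_a,\qquad X\circ Y=\tfrac12(XY+YX),\qquad S(X,Y)=\tfrac12[t_a,X]\circ[t_a,Y].$$

Particle $i$ has inverse mass $\epsilon_i\neq0$ and carries a nontrivial irreducible module $V_i$. We study

$$H=-\frac12\sum_{i=1}^N\epsilon_i\partial_i^2+\sum_{i<j}\Big(\frac{\eta}{\epsilon_i\epsilon_j}-\Omega_{ij}\Big)v_{ij}.\tag{1.2}$$

The particles may be chosen in any numbers, and with any charges, from one row of Table 1.

**Table 1.** Each species is listed as $(V;\epsilon)$. Outside type A one may also use $(V_{\min};-1)$, where $V_{\min}$ is an infinite-dimensional minimal representation with Casimir value $C_{\min}$.

| $\mathfrak g$ | $\eta$ | finite-dimensional species | $C_{\min}$ |
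|---|---|---|---|
| $sl_n$, $k\in\mathbb C$ fixed | $k(n-k)/n$ | $(\mathbb C^n;k)$, $(\mathbb C^{n*};n-k)$, and, when defined and nontrivial, $(\Lambda^k\mathbb C^n;1)$, $(S^{-k}\mathbb C^n;-1)$, $(S^{k-n}\mathbb C^{n*};-1)$ | |
| $so_n$, $n\ge7$ | $(n-4)/2$ | $(\mathbb C^n;\frac{n-4}2)$, (any spinor; $2$) | $-n(n-4)/4$ |
| $sp_{2n}$, $n\ge2$ | $(n+2)/8$ | $(\mathbb C^{2n};\frac{n+2}2)$, $(V(\omega_n);\frac12)$ | $-n(2n+1)/8$ |
| $G_2$ | $10/9$ | $(\mathbf 7;\frac53)$ | $-28/9$ |
| $F_4$ | $15/4$ | $(\mathbf{26};\frac52)$ | $-39/2$ |
| $E_6$ | $6$ | $(\mathbf{27};3)$, $(\overline{\mathbf{27}};3)$ | $-36$ |
| $E_7$ | $12$ | $(\mathbf{56};4)$ | $-84$ |
| $E_8$ | $30$ | none | $-240$ |

The first entry, with $k=1/l$, gives $H=kH_{GW}$. We prove three statements.

1. For $N\ge3$, finite-dimensional spins and a generator of the standard form (2.1), these models and their rational limits are the only possibilities, up to rescaling and shifts of the coordinates (Section II).
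2. Each model (1.2) commutes with an action of the Yangian $\mathsf Y(\mathfrak g)$ and has a conserved monodromy matrix obeying the RTT relation (Section III).
3. Each model has $N$ independent commuting Hamiltonians that also commute with the whole Yangian (Section IV).

Neither exchange operators nor a quantum determinant are used.

## II. Sutherland–Römer Models for a Simple Lie Algebra

Let $A_i$ be the image of $U(\mathfrak g)$ in $\mathrm{End}\,V_i$. The adjoint action on $A_i$ is locally finite, and by Dixmier's form of Schur's lemma its invariants are scalars. Thus $A_i=\mathbb C\oplus A_i^0$, where $A_i^0=[\mathfrak g,A_i]$ contains $\mathfrak g$. Accordingly, every element of $\mathcal A=A_1\otimes\cdots\otimes A_N$ splits uniquely into scalar, one-body, two-body and higher parts.

We start from

$$L(X)=\sum_iX_i,\qquad J(X)=\sum_i\epsilon_iX_i\partial_i+W(X),\qquad W(X)=\sum_{i<j}f_{ij}(x_{ij})[\Omega_{ij},X_i].\tag{2.1}$$

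This is the form familiar from [3], but with arbitrary nonconstant meromorphic functions $f_{ij}$. Set $f_{ji}(x)=-f_{ij}(-x)$. We ask when all $J(X)$ commute with $H=-\frac12\sum\epsilon_i\partial_i^2+U(x)$. The potential $U$ may be any meromorphic function with values in a finite-dimensional subspace of $\mathcal A$.

The first-order terms of $[H,J(X)]$ vanish exactly when $\partial_iW(X)=[U,X_i]$ for all $i$ and $X$. This means

$$U=\sum_{i<j}f'_{ij}\Omega_{ij}+g(x)$$

with $g$ scalar. The remaining condition is then

$$[U,W(X)]=\sum_i\epsilon_iX_i\circ\partial_iU.\tag{2.2}$$

**(1) The three-body part.** The tensor $F=[\Omega_{12},\Omega_{13}]=-[\Omega_{12},\Omega_{23}]$ is totally antisymmetric. The part of (2.2) at sites $1,2,3$ is

$$f'_{12}(f_{23}+f_{31})[F,X_3]+\text{cyclic}=0.$$

Consider the triples $(c_1,c_2,c_3)$ with $\sum c_i[F,X_i]=0$ for all $X$. They form a proper $S_3$-invariant subspace containing $(1,1,1)$, hence exactly that line. The three coefficients must therefore be equal. Their differences are the partial derivatives of the left side of

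$$f_{12}f_{23}+f_{23}f_{31}+f_{31}f_{12}=-c^2,\tag{2.3}$$

so the condition is that (2.3) hold with a constant $c$. This is the equation used as a sufficient condition in [2,4].

If $c\ne0$, put $r_{ij}=(f_{ij}+c)/(f_{ij}-c)$. Then (2.3) reads $r_{12}r_{23}r_{31}=1$. The three logarithmic derivatives must equal one constant $a\neq0$, so $r_{ij}=\sigma_ie^{ax_i}/\sigma_je^{ax_j}$. If $c=0$, the three functions $1/f_{ij}$ sum to zero, so they are linear with a common slope.

A single $f_{ij}$ determines which case occurs, and it determines $\pm(a,c)$ or the slope. Hence all triples agree. After rescaling $x$, $J$ and $H$ we have

$$f_{ij}=\frac{z_i+z_j}{2(z_i-z_j)},\quad z_i=\sigma_ie^{x_i},\qquad\text{or}\qquad f_{ij}=\frac1{x_{ij}+y_i-y_j},\tag{2.4}$$

with constants $\sigma_i\in\mathbb C^\times$, $y_i\in\mathbb C$. In both cases $f''=-2ff'$. In the first case $f'_{ij}=-v_{ij}$.

**(2) The remaining parts.** We use

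$$[A\otimes B,C\otimes D]=[A,C]\otimes(B\circ D)+(A\circ C)\otimes[B,D]$$

and the invariance of the form to obtain

$$[\Omega,[\Omega,X\otimes1]]=2S(X,t_a)\otimes t_a-2t_a\otimes S(X,t_a).$$

Define $R_i(X,Y)=S(X,Y)+\epsilon_iX\circ Y\in A_i$. What is left of (2.2) becomes

$$\sum_{i<j}f''_{ij}\big\{R_i(X,t_a)(t_a)_j-(t_a)_iR_j(X,t_a)\big\}+\sum_i\epsilon_iX_i\,\partial_ig=0.\tag{2.5}$$

Write $R_i(X,Y)=\delta_i(X,Y)-c_i\,(X,Y)$, with $\delta_i$ taking values in $A_i^0$ and $c_i\in\mathbb C$. The two-body part of (2.5) is

$$\delta_i(X,t_a)\otimes t_a=t_a\otimes\delta_j(X,t_a).$$

So every $\delta_i$ takes values in $\mathfrak g$, and $(\delta_i(X,Y),Z)=(\delta_j(X,Z),Y)$. Each $\delta_i$ is symmetric in its arguments. Hence all the $\delta_i$ equal one map $\delta$, and $(\delta(X,Y),Z)$ is an invariant totally symmetric form.

The one-body part of (2.5) is $\epsilon_i\partial_ig=-\sum_{j\ne i}c_jf''_{ij}$. Comparing mixed derivatives shows that this is solvable exactly when $c_i\epsilon_i$ has a common value $\eta$. We have proved the following.

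**Theorem 1.** *Let $N\ge3$. Then $[H,J(X)]=0$ for all $X$ if and only if, up to rescaling, the $f_{ij}$ are given by (2.4),*

$$U=\sum_{i<j}f'_{ij}\Big(\Omega_{ij}-\frac\eta{\epsilon_i\epsilon_j}\Big)+\mathrm{const},$$

*and every pair $(V_i,\epsilon_i)$ satisfies*

$$\boxed{\,S(X,Y)+\epsilon\,X\circ Y+\frac\eta\epsilon\,(X,Y)=\delta(X,Y)\,}\tag{2.6}$$

*with the same constant $\eta$ and the same invariant symmetric cubic form $(\delta(X,Y),Z)$. The conditions are sufficient for every $N$.*

**(3) Solutions of (2.6).** A cubic invariant exists only for $sl_n$ with $n\ge3$. There we write

$$(\delta(X,Y),Z)=(k-\tfrac n2)\,\mathrm{tr}_{\mathbb C^n}\big((X\circ Y)Z\big).$$

In all other cases $\delta=0$. If $C$ is the value of $t_at_a$ on $V$, contracting (2.6) gives

$$\eta=\epsilon(h-\epsilon)\,C/d.\tag{2.7}$$

We use Vogel's decomposition [12],

$$S^2\mathfrak g=M_{\rm inv}\oplus M_{-2}\oplus M_\beta\oplus M_\gamma .$$

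Here $M_{\rm inv}$ is the invariant line, $M_{-2}=V(2\theta)$, and $\Omega$ acts on $M_\mu$ as $-\mu$. The other two summands are as follows.

- For $sl_n$: $\beta=2$, $\gamma=n$ and $M_\gamma\cong\mathfrak g$. The summand $M_\beta$ is absent for $n\le3$, and $M_\gamma$ is absent for $n=2$.
- For $so_n$: $\beta=4$, $\gamma=n-4$, $M_\beta=\Lambda^4\mathbb C^n$ and $M_\gamma=V(2\omega_1)$.
- For $sp_{2n}$: $\beta=1$, $\gamma=n+2$, $M_\beta=V(2\omega_2)$ and $M_\gamma=V(\omega_2)$.
- For $G_2,F_4,E_6,E_7,E_8$: $\beta=\frac{10}3,5,6,8,12$ and $M_\gamma=0$.

When $\delta=0$, relation (2.6) is thus equivalent to (2.7) together with the condition that every $M_\mu$ with $\mu\ne2\epsilon$ act as zero on $V$.

Let $V$ be finite-dimensional with highest weight $\lambda$. Take $X=Y=Z$ in the Cartan subalgebra and apply (2.6) to the highest vector:

$$-\frac12\sum_{\alpha>0}(\lambda,\alpha)\,\alpha(Z)^2+\epsilon\lambda(Z)^2+\frac\eta\epsilon(Z,Z)=\lambda(\delta(Z,Z)).\tag{2.8}$$

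For $sl_n$ with $n\geq3$, use coordinates with $\sum\lambda_i=0$ and take $Z=E_{ii}-E_{jj}$. This gives, for $i\neq j$,

$$\epsilon(\lambda_i-\lambda_j)^2-|\lambda_i-\lambda_j|=r_i+r_j,\qquad r_i=\tfrac12\sum_s|\lambda_i-\lambda_s|+(k-\tfrac n2)\lambda_i-\frac\eta\epsilon.\tag{2.9}$$

For any $\mathfrak g$, taking $X=Y=e_\theta$ in (2.6) gives $(1+\epsilon)e_\theta^2=0$. This leaves two cases.

**(a) $e_\theta^2=0$.** Equivalently $(\lambda,\theta)=1$, and then $M_{-2}$ acts as zero. In rank at least two, $M_\beta\oplus M_\gamma$ cannot also act as zero, because $\lambda(Z)^2$ is not proportional to $(Z,Z)$. So when $\delta=0$ the mass is determined.

*Exceptional algebras.* The modules with $(\lambda,\theta)=1$ are $\mathbf7,\mathbf{26},\mathbf{27},\overline{\mathbf{27}},\mathbf{56}$, and $E_8$ has none. Since $M_\gamma=0$, each is a solution with $\epsilon=\beta/2$.

*$so_n$.* The candidates are the vector and the spinors. No constituent of $M_\beta$ occurs in $\mathrm{End}\,\mathbb C^n$. The module $M_\gamma$ does not occur in the Clifford algebra. Hence $\epsilon=\gamma/2$ for the vector and $\epsilon=\beta/2$ for the spinors.

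*$sp_{2n}$.* The candidates are the $V(\omega_p)$, $1\le p\le n$.

- For $p=1$, $M_\beta$ does not occur in $\mathrm{End}\,V$, so $\epsilon=\gamma/2$.
- For $p=n$, the operator $\Omega$ on $\mathbb C^{2n}\otimes V$ has just two eigenvalues, $\frac12$ and $-\frac{n+2}2$, with sum $-h/2$. So $(t_a\circ t_b)\otimes(t_a\circ t_b)=\Omega^2+\frac h2\Omega$ is a scalar. Since $M_\gamma$ acts nontrivially on $\mathbb C^{2n}$, it acts as zero on $V$, and $\epsilon=\beta/2$.
- For $1<p<n$, use coordinates with $(Z,Z)=2\sum Z_i^2$. The coefficients of $Z_1Z_2$, $Z_1^2$ and $Z_n^2$ in (2.8) give $2\epsilon=1$, $\epsilon+2\eta/\epsilon=(n+3)/2$ and $2\eta/\epsilon=p/2$. These force $p=n+2$, which is impossible.

*$sl_n$, $n\ge3$.* Here $V=\Lambda^p\mathbb C^n$. Equation (2.9) gives $r_1+r_n=\epsilon-1$ and $r_1-r_n=k-p$. It also gives $r_1=0$ if $p\ge2$, and $r_n=0$ if $p\le n-2$. Thus $\epsilon=k$ for $p=1$, $\epsilon=n-k$ for $p=n-1$, and $(\epsilon,k)=(1,p)$ otherwise. These are solutions, because $\mathfrak g$ occurs only once in $\mathrm{End}\,V$ and $M_\beta$ does not occur there for $p=1,n-1$.

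**(b) $\epsilon=-1$.** By (2.6), the quadrics in $M_{\rm inv}\oplus M_\beta\oplus M_\gamma$ vanish in the associated graded algebra of $A=\mathrm{End}\,V$. By Kostant's theorem [13], the quotient of the symmetric algebra by these quadrics is $\bigoplus_{j\geq0}V(j\theta)$. Since $\mathrm{End}\,V$ contains $V(\lambda+\lambda^*)$, the weight $\lambda+\lambda^*$ is a multiple of $\theta$.

Outside type A, $\theta$ is a multiple of one fundamental weight, so $\lambda=m\theta$ with $m>0$. Exactly $2h-4$ roots satisfy $(\alpha,\theta)=1$. Equations (2.7) and (2.8) at $Z=\theta$ then give

$$d\,(4m+h+2)=4(h+1)(m+h-1).$$

Counting the $4h-6$ roots not orthogonal to $\theta$, together with the Cartan subalgebra, shows that $d\ge4h-4$. The left side is therefore strictly larger, and there is no solution.

For $sl_n$ with $n\geq3$ we have $\lambda=p\,\omega_1+q\,\omega_{n-1}$. Computing $r_1-r_2$ from (2.9) in two ways gives $p(k-1)=-p(p+2q+1)$. So $k=-p-2q$ if $p\ne0$. Dually, $n-k=-q-2p$ if $q\ne0$. Both cannot hold, so $V$ is $S^{-k}\mathbb C^n$ or $S^{k-n}\mathbb C^{n*}$. These are solutions, because $\mathrm{End}\,V$ is a multiplicity-free sum of modules $V(j\theta)$.

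For $sl_2$ only $M_{-2}$ needs to be considered. Spin $\frac12$ allows any $\epsilon$, higher spins require $\epsilon=-1$, and (2.7) gives the $n=2$ row.

Finally, let $\mathfrak g$ be not of type A, and let $V_{\min}$ be an irreducible module whose annihilator is the Joseph ideal. Then $A\cong\bigoplus_jV(j\theta)$ as a $\mathfrak g$-module [13,14], so (2.6) holds with $\epsilon=-1$. Joseph's infinitesimal characters give the values $C_{\min}$ in Table 1. The finite-dimensional modules outside type A, in the order listed, have

$$C=n-1,\ \ \tfrac{n(n-1)}8;\qquad n+\tfrac12,\ \ \tfrac{n(n+2)}2;\qquad 4;\qquad12;\qquad\tfrac{52}3;\qquad\tfrac{57}2.$$

Substitution in (2.7) gives the same $\eta$ for all species in a row. In type A it gives $k(n-k)/n$ in every case.

**Theorem 2.** *A collection of finite-dimensional pairs $(V_i,\epsilon_i)$ satisfies (2.6) with common $\eta$ and $\delta$ if and only if it is drawn from one row of Table 1. Outside type A, any number of particles $(V_{\min};-1)$ may be added.*

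For example, two particles in the $\mathbf{56}$ of $E_7$ have the coupling $l(l-1)=\frac14(\frac34-\Omega)$. In the channels $\mathbf{1463},\mathbf{1539},\mathbf{133},\mathbf1$ this gives $l=\frac14,\frac54,\frac94,\frac{13}4$.

From now on we take the first solution in (2.4) and assume (2.6), so that $H$ is (1.2).

## III. Yangian and RTT Relation

We recall Drinfeld's description of $\mathsf Y(\mathfrak g)$ [15]. It contains $U(\mathfrak g)$ and is generated over it by elements $\mathsf J(X)$, linear in $X$, with $[X,\mathsf J(Y)]=\mathsf J([X,Y])$ and

$$[\mathsf J(X),\mathsf J([Y,Z])]+\text{cyclic}=\big([X,t_a],[[Y,t_b],[Z,t_c]]\big)\{t_a,t_b,t_c\}.\tag{3.1}$$

The braces denote $1/24$ times the sum over orderings. There is one further relation, in which every term contains a factor $\mathsf J$. The maps $\mathsf J(X)\mapsto\mathsf J(X)+uX$ are automorphisms. The coproduct is the usual one on $U(\mathfrak g)$, and

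$$\Delta\mathsf J(X)=\mathsf J(X)\otimes1+1\otimes\mathsf J(X)+\tfrac12[X\otimes1,\Omega].$$

**(1) One particle.** We claim that $X\mapsto X$, $\mathsf J(X)\mapsto0$ defines a homomorphism $\mathsf Y(\mathfrak g)\to A_i$. Such evaluation maps are known in many cases [15,16]. The following proof uses only (2.6).

We must show that the right side of (3.1) vanishes in $A_i$. Regard symbols as polynomials in $\xi\in\mathfrak g$, and put $D=\mathrm{ad}\,\xi$. The symbol of (2.6) gives $D^2Y=2\epsilon(Y,\xi)\xi$ in $\mathrm{gr}A_i$. Since $D$ is a derivation,

$$[DY,DZ]=\epsilon\big\{([Y,Z],\xi)\,\xi-(Y,\xi)DZ+(Z,\xi)DY\big\}.$$

Pair this with $DX$, using $(DX,\xi)=0$ and $(DX,DY)=-2\epsilon(X,\xi)(Y,\xi)$. The result is zero. So the cubic symbol of the right side of (3.1) vanishes, and this element lies in the image of $\mathbb C\oplus\mathfrak g\oplus S^2\mathfrak g$. On that space the Casimir operator of the adjoint action has eigenvalues $0$, $2h$ and $4h-2\mu$, with $\mu\in\{-2,\beta,\gamma\}$. None of them equals $4h$.

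On the other hand, $X\wedge[Y,Z]+\text{cyclic}$ lies in the kernel of the bracket $\Lambda^2\mathfrak g\to\mathfrak g$. By the Jacobi identity $\Omega$ vanishes on this kernel, so the Casimir operator acts there as $4h$. It therefore acts as $4h$ on the left side of (3.1), hence on the right side in $U(\mathfrak g)$, and hence on its image in $A_i$. That image must be zero.

Now put $u_i=\epsilon_i\partial_i$. The iterated coproduct and the shift automorphisms show that $L(X)$ and

$$J_0(X)=\sum_iu_iX_i+\frac12\sum_{i<j}[X_i,\Omega_{ij}]\tag{3.2}$$

satisfy all the Yangian relations.

**(2) The interacting system.** We use a matrix version of the Harish-Chandra series [17]. Let $\mathcal D$ be the algebra of differential operators with coefficients in $\mathcal A\otimes\mathbb C[z_i^{\pm1},(z_i-z_j)^{-1}]$. Let $\mathbf e_i$ be the unit vectors of $\mathbb Z^N$, and let $Q$ consist of the nonnegative integer combinations of the $\mathbf e_i-\mathbf e_{i+1}$.

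Let $\widehat{\mathcal D}$ be the algebra of formal series

$$\sum_\nu z^\nu r_\nu(u),\qquad r_\nu\in\mathcal A\otimes\mathbb C(u_1,\dots,u_N),$$

supported on finitely many translates of $Q$. Its product is defined by $r(u)z^\nu=z^\nu r(u_1+\epsilon_1\nu_1,\dots,u_N+\epsilon_N\nu_N)$. Expansion in the region $|z_1|<\dots<|z_N|$ embeds $\mathcal D$ in $\widehat{\mathcal D}$.

Both $J(X)$ and $H$ are supported on $Q$. Their constant terms are $J_0(X)$ and $H_0=-\sum u_i^2/2\epsilon_i$. Moreover,

$$[H_0,z^\nu r]=-z^\nu w_\nu r,\qquad w_\nu=\sum_i\big(\nu_iu_i+\tfrac12\epsilon_i\nu_i^2\big),\tag{3.3}$$

and $w_\nu$ is a nonzero polynomial for $\nu\ne0$. Write $U=\sum_{\mu\ne0}z^\mu U_\mu$. The recursion

$$\Phi_0=1,\qquad w_\nu\Phi_\nu=\sum_{\mu\ne0}U_\mu\Phi_{\nu-\mu}\tag{3.4}$$

defines an invertible series $\Phi=\sum_{\nu\in Q}z^\nu\Phi_\nu$ with $H\Phi=\Phi H_0$.

By Theorem 1, $\Phi^{-1}J(X)\Phi$ commutes with $H_0$. By (3.3) it equals its own constant term. The same argument applies to $L(X)$, so

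$$\Phi^{-1}J(X)\Phi=J_0(X),\qquad\Phi^{-1}L(X)\Phi=L(X).\tag{3.5}$$

**Theorem 3.** *The operators $L(X)$ and $J(X)$ define a homomorphism $\pi:\mathsf Y(\mathfrak g)\to\mathcal D$ whose image commutes with $H$.*

Let $\mathcal R(v)$ be Drinfeld's universal $R$-matrix, a formal series in $1/v$ satisfying the Yang–Baxter equation [15]. For any finite-dimensional representation $\rho$ of $\mathsf Y(\mathfrak g)$, set $T=(\rho\otimes\pi)\mathcal R$ and $R=(\rho\otimes\rho)\mathcal R$. Theorem 3 gives

$$R_{00'}(v-v')\,T^0(v)\,T^{0'}(v')=T^{0'}(v')\,T^0(v)\,R_{00'}(v-v'),\qquad[H,T(v)]=0.\tag{3.6}$$

## IV. Conserved Quantities

In [3,4] the higher Hamiltonians come from the quantum determinant. The centre of $\mathsf Y(\mathfrak g)$ is trivial, so another construction is needed. With $B_m$ the Bernoulli polynomials, define

$$P_m(u)=\sum_i\frac{\epsilon_i^{m-1}}m\,B_m\Big(\frac{u_i}{\epsilon_i}+\frac12\Big),\qquad I_m=\Phi P_m\Phi^{-1}\qquad(m\ge1).\tag{4.1}$$

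Sums of this kind occur in the scalar deformed systems of Sergeev and Veselov [9]. We have $I_1=\sum\partial_i$ and $I_2=-H-\frac1{24}\sum\epsilon_i$.

By (3.5), the $I_m$ commute with each other and with the Yangian. So far, however, they are only formal series with rational dependence on $u$. We prove in three steps that they are differential operators.

**(1) An exchange relation.** Put

$$E=\sum_i\frac{z_i}{\epsilon_i},\qquad K(Y)=\sum_iz_iY_i.$$

We claim that

$$[J(X),E]=K(X),\tag{4.2}$$

$$[J(X),K(Y)]+[H,K([X,Y])]+\tfrac12L([t_a,X])\circ K([t_a,Y])=K(\delta(X,Y))-\eta\,(X,Y)E.\tag{4.3}$$

Relation (4.3) is a trigonometric counterpart of the defining relation in [11]; for type A see also [10,18].

Relation (4.2) is immediate. For (4.3), note that

$$[H,K(Z)]=-\sum_i\epsilon_iz_iZ_i(\partial_i+\tfrac12)-\sum_{i<j}v_{ij}(z_i-z_j)[\Omega_{ij},Z_i].$$

The single-particle terms of the two commutators in (4.3) therefore add up to $\sum\epsilon_iz_i(X\circ Y)_i$. For a pair $i<j$ put

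$$\Gamma=[[\Omega_{ij},X_i],Y_i]=-[t_a,Y]_i[t_a,X]_j,\qquad\Gamma'=[[\Omega_{ij},X_i],Y_j]=[t_a,X]_i[t_a,Y]_j.$$

Since $\Gamma+\Gamma'=[\Omega_{ij},[X,Y]_i]$, the pair contributes

$$f_{ij}(z_i\Gamma+z_j\Gamma')-v_{ij}(z_i-z_j)(\Gamma+\Gamma')=\tfrac12(z_i\Gamma-z_j\Gamma').$$

This cancels the two-site part of the third term of (4.3). What remains on the left is $\sum z_iR_i(X,Y)$, which equals the right side by (2.6).

**(2) A selection rule.** Expand

$$\Phi^{-1}E\Phi=\sum_\nu z^\nu E_\nu,\qquad\Phi^{-1}K(Y)\Phi=\sum_\nu z^\nu K_\nu(Y).$$

Only exponents with $\sum\nu_i=1$ occur. We claim that $E_\nu=0$ unless $\nu$ is one of the $\mathbf e_i$.

Say that $r(u)$ has degree at most $m$ if $r(tu)=O(t^m)$ as $t\to\infty$. Its degree-$m$ part is then $\lim t^{-m}r(tu)$. We shall use the following fact.

> $(*)$ Let $y_1,\dots,y_N\in\mathbb C(u)$ be distinct and nonzero. If $\sum y_i[X_i,r]=0$ for all $X$, then $r$ is a scalar function.

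Indeed, iterated brackets give $\sum y_i^s[X_i,r]=0$ for all $s\ge1$. The Vandermonde determinant then gives $[X_i,r]=0$ for each $i$.

Fix $\nu$ different from all $\mathbf e_i$. Then the functions $y_i=u_i-\nu\cdot u$ are distinct and nonzero. After conjugation by $\Phi$, relations (4.2) and (4.3) hold separately for each exponent. In them we use

$$[J_0(X),z^\nu r]=z^\nu\Big(\sum_iu_i[X_i,r]+\sum_i\epsilon_i\nu_iX_ir+\frac12\sum_{i<j}[[X_i,\Omega_{ij}],r]\Big).\tag{4.4}$$

*First, $K_\nu=0$.* Suppose not. Let $m$ be its degree, and let $\bar K\neq0$ be its degree-$m$ part. By (4.3), $\eta E_\nu$ has degree at most $m+1$. Call its degree-$(m+1)$ part $\bar E$.

Multiply (4.2) by $\eta$ and take the part of degree $m+2$. This gives $\sum u_i[X_i,\bar E]=0$, so $\bar E$ is scalar by $(*)$. Since $\bar K([X,Y])=[L(X),\bar K(Y)]$, the degree-$(m+1)$ part of (4.3) is

$$\sum_iy_i[X_i,\bar K(Y)]=-(X,Y)\bar E.$$

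The left side has no scalar part, so both sides vanish. By $(*)$, each $\bar K(Y)$ is scalar. Then $\bar K([X,Y])=0$ for all $X,Y$, which contradicts $\bar K\ne0$.

*Second, $E_\nu=0$.* By (4.2), $z^\nu E_\nu$ now commutes with every $J_0(X)$. If $E_\nu\ne0$, its leading part is scalar by (4.4) and $(*)$. Dividing by that scalar gives an element $z^\nu(1+r)$ that commutes with $J_0(X)$ and $L(X)$, where $r$ has degree at most $-1$. Let $\bar r$ be the degree-$(-1)$ part of $r$. The degree-zero part of (4.4) gives

$$\sum_iu_i[X_i,\bar r]+\sum_i\epsilon_i\nu_iX_i=0.$$

Since $\bar r$ is $\mathfrak g$-invariant, it has no one-body part, and neither has the first sum. Hence $\nu=0$, contradicting $\sum\nu_i=1$.

We have shown that

$$\Phi^{-1}E\Phi=\sum_iz_iE_{\mathbf e_i}(u).\tag{4.5}$$

Define the differential operators $E^{(s)}=(-\mathrm{ad}H)^sE$. In (4.5), $-\mathrm{ad}H_0$ multiplies the $i$th coefficient by $u_i+\epsilon_i/2$. Because $B_m(x+1)-B_m(x)=mx^{m-1}$, the operator $\mathrm{ad}P_m$ multiplies it by $(u_i+\epsilon_i/2)^{m-1}$. Therefore

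$$[I_m,E^{(s)}]=E^{(m+s-1)}\in\mathcal D.\tag{4.6}$$

**(3) The $I_m$ belong to $\mathcal D$.** Let $q_r=\sum z_i^r/\epsilon_i$. Then

$$q_1=E,\qquad E^{(1)}=\sum_iz_i(\partial_i+\tfrac12),\qquad[E^{(1)},q_r]=r\,q_{r+1}.$$

By (4.6) and induction on $r$, every $C_r=[I_m,q_r]$ lies in $\mathcal D$. The Jacobi identity gives $[C_r,q_s]=[C_s,q_r]$.

The Jacobian of $q_1,\dots,q_N$ is a nonzero constant times $\prod_{i<j}(z_i-z_j)$. Thus elements of $\mathcal D$ are polynomials in the commuting vector fields $\nabla_r=\partial/\partial q_r$, with coefficients on the left. On such polynomials $[\,\cdot\,,q_r]$ acts as $\partial/\partial\nabla_r$. By the polynomial Poincaré lemma there is $D_m\in\mathcal D$ with $[D_m,q_r]=C_r$ for $r\le N$. Hence $G=I_m-D_m$ commutes with $q_1,\dots,q_N$.

We show next that $G$ commutes with each $z_i$. Let $\tau_i$ act on the coefficients of a series by $u_i\mapsto u_i+\epsilon_i$. Right multiplication by $z_i$ is then the operator $z_i\tau_i$, and all the $z_i$ and $\tau_j$ commute. The equations $[q_r,G]=0$ become

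$$\sum_i\mathsf M_{ri}\,[z_i,G]=0,\qquad\mathsf M_{ri}=\epsilon_i^{-1}z_i^{r-1}(1+\tau_i+\dots+\tau_i^{r-1}).$$

So $\det\mathsf M$ annihilates each $[z_i,G]$.

In the order defined by $Q$, the unique lowest term of $\det\mathsf M$ is $\prod_i\mathsf M_{ii}$. This term is injective, because $1+\tau_i+\dots+\tau_i^{r-1}$ multiplies the leading part of a rational function by $r$. Looking at a minimal exponent of a nonzero series shows that $\det\mathsf M$ is injective too. Thus $[z_i,G]=0$. The coefficients of $G$ are rational and periodic in every $u_i$, so they are independent of $u$.

Finally, apply the Galilean derivation $\mathcal B=\sum_i\partial/\partial u_i$ of $\widehat{\mathcal D}$. It preserves $\mathcal D$ and kills $G$. It also kills $\Phi$ by (3.4), since $\mathcal Bw_\nu=\sum\nu_i=0$ for $\nu\in Q$. For $m\ge2$ we have $\mathcal BP_m=(m-1)P_{m-1}$, and so

$$(m-1)I_{m-1}=\mathcal BI_m=\mathcal BD_m\in\mathcal D.\tag{4.7}$$

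Each $\Phi_\nu$ with $\nu\ne0$ has negative degree, so $I_m$ and $P_m$ have the same principal symbol. The first $N$ of these symbols have a nonzero Vandermonde Jacobian. This proves the last main result.

**Theorem 4.** *For every model (1.2) built from a row of Table 1, and every $m\ge1$, the series (4.1) is a differential operator*

$$I_m=\frac1m\sum_i\epsilon_i^{m-1}\partial_i^m+\text{terms of lower order}$$

*with coefficients rational in $z$. These operators satisfy*

$$[I_m,I_{m'}]=[I_m,H]=[I_m,L(X)]=[I_m,J(X)]=0,$$

*and $I_1,\dots,I_N$ are algebraically independent.*

Equations (4.6) and (4.7) compute each $I_m$ from $H$ in finitely many steps. The $C_r$ are symmetric under exchange of identical particles, and they fix $D_m$ up to a function, which $\mathcal B$ removes. So the $I_m$ are symmetric as well, and they act on both bosons and fermions.

The same construction gives joint eigenfunctions. Suppose the spins are finite-dimensional and the $\epsilon_i$ are real and of one sign. For real momenta $p_j$, substitute $u_j=\mathrm i\epsilon_jp_j$. Then $|w_\nu|\ge\frac12\sum|\epsilon_j|\nu_j^2$. Let $\mathrm{ht}\,\nu$ be the height of $\nu\in Q$, fix $0<t<1$, and put $a_\nu=\|\Phi_\nu\|t^{\mathrm{ht}\,\nu}$. By (3.4),

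$$a_\nu\le|w_\nu|^{-1}\Big(\sum_\mu\|U_\mu\|t^{\mathrm{ht}\,\mu}\Big)\max_{\nu'<\nu}a_{\nu'}.$$

The sum is finite and $|w_\nu|\to\infty$, so the $a_\nu$ are bounded. Hence $\Phi\,e^{\mathrm ip\cdot x}\chi$ converges on $x_1<\dots<x_N$ for every spin vector $\chi$. On these functions $I_m$ has the eigenvalue $P_m(u)$. By (3.5) they form the tensor product of evaluation modules

$$V_1(\mathrm i\epsilon_1p_1)\otimes\cdots\otimes V_N(\mathrm i\epsilon_Np_N).$$

The classification above concerns generators of the form (2.1) with meromorphic coefficients, so it does not cover the contact interaction of the Yan model in [4]. We have not classified infinite-dimensional spins, and we have not treated self-adjoint boundary conditions at collisions.
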